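\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Continuity of the threshold on ladder graphs]
{A short proof of continuity of the percolation threshold on ladder graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unoriented and oriented bond percolation on the product of a
connected graph~$G$ with~$\Z$. Finitely many columns of edges have their own
parameters, collected in a vector~$\q$, and the remaining edges have
parameter~$p$. Szab\'o and Valesin proved that the threshold~$p_c(\q)$ is
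continuous in~$\q$, by building a separate coupling for each of the two models.
We give one short proof for both. It replaces the couplings by the rerouting
of a single path, together with the fact that a finite set of edges carries
only finitely many Boolean functions.
\end{abstract}

\subjclass[2010]{60K35, 82B43}
\keywords{Inhomogeneous percolation, oriented percolation, ladder graphs,
critical parameter}

\maketitle

\section{Introduction}

This paper is concerned with the stability of a percolation threshold under a
perturbation of the parameters. Let some distinguished edges of a graph be open
with probability~$q$ and the rest with probability~$p$, and write~$p_c(q)$ for
the critical value of~$p$. Can every sufficiently small loss in~$q$ be made up
for by a small gain in~$p$? In other words, is~$q\mapsto p_c(q)$ continuous?

De Lima, Rolla and Valesin~\cite{LRV17} gave a positive answer for oriented
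trees with edges of two lengths. Szab\'o and Valesin~\cite{SV20} then did so
for ``ladder graphs'', in which copies of an arbitrary connected graph~$G$ are
stacked along~$\Z$ and the distinguished edges form finitely many vertical
columns. They treat both an unoriented and an oriented model. Our purpose is to
give a simpler proof of their two theorems, in the same generality.

We mention a few related results. Zhang~\cite{Z94} showed that~$\Z^2$ with one
distinguished line does not percolate at~$p=\frac12$ for any~$q<1$. De Lima and
Sanna~\cite{LS19} used the coupling of~\cite{SV20} to extend continuity to
infinitely many well-separated columns of bounded width, when~$G$ has bounded
degree. For the unoriented model with quasi-transitive~$G$, Nascimento, Sanchis
and Ungaretti~\cite{NSU24} showed that reinforcing a column does not lower the
threshold. They rely on subcritical exponential decay, which is not available
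for general~$G$.

\subsection{Formal description of the models and results}

Let~$G=(V,E)$ be a connected graph. The graphs~$\mathbb{G}$
and~$\vec{\mathbb{G}}$ both have vertex set~$V\times\Z$, and we call~$m$ the
\emph{height} of the vertex~$(u,m)$. For each~$\{u,v\}\in E$ and~$m\in\Z$, the
unoriented graph~$\mathbb{G}$ has the edge~$\{(u,m),(v,m)\}$, and the oriented
graph~$\vec{\mathbb{G}}$ has the two edges
\[
\langle (u,m),(v,m+1)\rangle \quad\text{and}\quad
\langle (v,m),(u,m+1)\rangle .
\]
We say that these edges \emph{lie over}~$\{u,v\}$. In addition, $\mathbb{G}$
has the vertical edges $\{(w,m),(w,m+1)\}$, which \emph{lie over} the
vertex~$w\in V$.

Paths have distinct vertices, and in~$\vec{\mathbb{G}}$ they follow the
orientation. Once each edge is declared open or closed, the \emph{cluster} of a
vertex is the set of vertices reached from it by open paths. We
write~$C_\infty$ (in~$\mathbb{G}$) and~$\vec{C}_\infty$ (in~$\vec{\mathbb{G}}$)
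for the event that some vertex has an infinite cluster.

Take distinct edges~$e_1,\dots,e_K\in E$ and distinct
vertices~$w_1,\dots,w_L\in V$. For $\q\in(0,1)^{K+L}$ and~$p\in[0,1]$,
let~$\P_{\q,p}$ be the product measure under which an edge of~$\mathbb{G}$ is
open with probability~$q_i$ if it lies over~$e_i$, with probability~$q_{K+j}$
if it lies over~$w_j$, and with probability~$p$ otherwise. Put
\[
p_c(\q):=\sup\{p:\P_{\q,p}(C_\infty)=0\}.
\]

\begin{thm}[Szab\'o and Valesin]\label{thm:unoriented}
The map~$\q\mapsto p_c(\q)$ is continuous on~$(0,1)^{K+L}$.
\end{thm}

For~$\q\in(0,1)^K$, let~$\vec{\P}_{\q,p}$ be the product measure under which an
edge of~$\vec{\mathbb{G}}$ is open with probability~$q_i$ if it lies over~$e_i$,
and with probability~$p$ otherwise. Put
\[
\vec{p}_c(\q):=\sup\{p:\vec{\P}_{\q,p}(\vec{C}_\infty)=0\}.
\]

\begin{thm}[Szab\'o and Valesin]\label{thm:oriented}
The map~$\q\mapsto\vec{p}_c(\q)$ is continuous on~$(0,1)^K$.
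\end{thm}

Section~\ref{s:lemmas} contains two elementary lemmas, and
Section~\ref{s:proof} derives both theorems from them. No result of the papers
cited above is used.

\subsection{Discussion on the method}

From~\cite{SV20} we keep the plan of cutting the columns into finite blocks in
order to prove a comparison between parameters (Claim~\ref{claim:compare}
below). There, the comparison comes from a coupling that preserves \emph{all}
connections between boundary vertices of a block simultaneously. This takes a
fixed-point argument reducing the problem to columns over a ball, a coupling
lemma from~\cite{LRV17}, and a specially designed configuration that can be
switched from joining no boundary vertices to joining all of them. The oriented
model needs a second coupling lemma and two further configurations.

We instead change the parameters in one block at a time, as in Lindeberg's
replacement method, and condition on everything outside that block. A
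connection event then becomes one of finitely many Boolean functions of the
block, and it is enough to know that this function, unless constant, depends on
some edge of parameter~$p$. To check this we need to reroute only \emph{one}
path. The reduction, the coupling lemmas and the special configurations all
become unnecessary. The idea of a local modification that makes an edge of a
prescribed type pivotal comes from the enhancement technique of Aizenman and
Grimmett~\cite{AG91} (see also~\cite{BBR14}), although the proof of continuity
below needs no differential inequality.

\section{Comparison and detour lemmas}\label{s:lemmas}

We treat the two models together, so we drop the arrows and write~$M$ for the
number of coordinates of~$\q$. Edges lying over some~$e_i$ or~$w_j$ are called
\emph{special}, and all other edges \emph{ordinary}.

Let~$B$ be a finite set of edges, and identify a configuration on~$B$ with its
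set~$S\subseteq B$ of open edges. A function~$f:2^B\to\{0,1\}$ \emph{depends
on}~$e\in B$ if~$f(S)\neq f(S\setminus\{e\})$ for some~$S$. We call~$f$
\emph{admissible} if it is increasing and either is constant or depends on some
ordinary edge.

\begin{lemma}\label{lem:finite}
Given~$B$, $\q_0\in(0,1)^M$ and~$0<p<p'<1$, there is a neighborhood~$Q$
of~$\q_0$ such that, for all~$\q,\q'\in Q$,
\begin{equation}\label{eq:block}
\P_{\q,p}(f=1)\le\P_{\q',p'}(f=1)\qquad\text{for every admissible }f.
\end{equation}
\end{lemma}

\begin{proof}
For constant~$f$ there is nothing to prove, so let~$f$ be increasing and depend
on an ordinary edge~$e$. The probability of~$\{f=1\}$ is affine in the
parameter of each single edge, with slope equal to the probability that
switching this edge changes~$f$. The slope for~$e$ is positive, since every
configuration on~$B$ has positive probability. Hence
\[
\P_{\q_0,p}(f=1)<\P_{\q_0,p'}(f=1).
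\]
Both sides are polynomials in~$\q_0$, so the inequality persists when~$\q_0$ is
replaced by nearby points~$\q$ on the left and~$\q'$ on the right. There are
finitely many functions~$f$, so one neighborhood serves for all of them.
\end{proof}

Before the second lemma we set aside two degenerate cases. Suppose that~$p=0$,
or that~$G$ is finite and~$p<1$. Then almost surely there are arbitrarily high
and arbitrarily low~$m$ with no open edge between heights~$m$ and~$m+1$, and
all clusters are finite. Thus~$p_c\equiv1$ if~$G$ is finite. If~$G$ has a vertex
of infinite degree, its copies have infinite clusters for every~$p>0$,
so~$p_c\equiv0$. \emph{We may therefore suppose that~$G$ is infinite and locally
finite.}

Choose~$z\in V$ different from the~$w_j$ and from the endpoints of the~$e_i$, so
that every edge touching~$\{z\}\times\Z$ is ordinary. Then choose a finite
set~$W\subset V$, with~$|W|\ge2$, that induces a connected subgraph and
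contains~$z$, the~$w_j$ and the endpoints of the~$e_i$.

\begin{lemma}\label{lem:detour}
There is an integer~$N\ge2$ with the following property. Let~$x,y$ be distinct
vertices of~$W\times\{0,N\}$; in the oriented model, assume also that some path
inside~$W\times\Z$ leads from~$x$ to~$y$. Then there is a path from~$x$ to~$y$,
of length at least two, that contains an ordinary edge and has all its
intermediate vertices in~$W\times\{1,\dots,N-1\}$.
\end{lemma}

\begin{proof}
Let~$a,b\in W$ be the first coordinates of~$x,y$. Distances and walks refer to
the subgraph induced by~$W$. We make the path visit~$\{z\}\times\Z$ (see
Figure~\ref{fig:detour}).

\emph{Unoriented model.} Take~$N=3$. Exchanging~$x$ and~$y$ and then reflecting
the heights if necessary, assume that~$\dist(a,z)\le\dist(b,z)$ and~$x=(a,0)$.
Follow the route
\[
(a,0)\to(a,1)\rightsquigarrow(z,1)\to(z,2)\rightsquigarrow(b,2),
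\]
where~$\rightsquigarrow$ is a shortest path at constant height, and then go
vertically to~$y$. The only vertex that might be repeated is~$(b,1)$, in the
case~$y=(b,0)$. But then~$b\ne a$ and~$b$ is no closer to~$z$ than~$a$ is,
so~$b$ is not on a shortest path from~$a$ to~$z$.

\emph{Oriented model.} Paths inside~$W\times\Z$ from~$(a,0)$ to~$(b,N)$
correspond to walks of length~$N$ from~$a$ to~$b$. Suppose that~$a$ and~$b$ are
joined by a walk of even length. Prefixing a trip from~$a$ to~$z$ and back along
the same route gives an even walk from~$a$ to~$b$ that visits~$z$. Steps back
and forth along an edge then give such a walk of every larger even length. As
there are finitely many pairs~$(a,b)$, any large enough even~$N$ will do.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
 \draw[dotted] (0,0) grid (3,3);
 \draw[very thick] (1,0)--(1,1)--(3,1)--(3,2)--(0,2)--(0,3);
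 \fill (1,0) circle (2.5pt); \node[below] at (1,-0.05) {$x$};
 \fill (0,3) circle (2.5pt); \node[above] at (0,3.05) {$y$};
 \node[below] at (3,-0.05) {$z$};
\end{scope}
\begin{scope}[xshift=5cm]
 \draw[dotted] (0,0) grid (3,3);
 \draw[very thick] (1,0)--(1,1)--(3,1)--(3,2)--(0,2)--(0,0);
 \fill (1,0) circle (2.5pt); \node[below] at (1,-0.05) {$x$};
 \fill (0,0) circle (2.5pt); \node[below] at (0,-0.05) {$y$};
 \node[below] at (3,-0.05) {$z$};
\end{scope}
\begin{scope}[xshift=10cm]
 \foreach \i in {0,1,2,3} \draw[dotted] (\i,0)--(\i,3);
 \draw[dotted] (0,0)--(3,0) (0,3)--(3,3);
 \foreach \i/\j/\h in {1/2/0,2/3/0.5,3/2/1,2/1/1.5,1/0/2,0/1/2.5}
   \draw[very thick,->] (\i,\h)--(\j,\h+0.5);
 \fill (1,0) circle (2.5pt); \node[below] at (1,-0.05) {$x$};
 \fill (1,3) circle (2.5pt); \node[above] at (1,3.05) {$y$};
 \node[below] at (3,-0.05) {$z$};
\end{scope}
\end{tikzpicture}
\caption{Detours for~$G=\Z$, $W=\{0,1,2,3\}$ and~$z=3$, in the unoriented model
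(left and middle) and in the oriented model (right).}\label{fig:detour}
\end{figure}

\section{Proof of Theorems~\ref{thm:unoriented} and~\ref{thm:oriented}}
\label{s:proof}

Both theorems reduce to the following comparison, which is the counterpart of
Claims~2 and~3 in~\cite{SV20}.

\begin{claim}\label{claim:compare}
Given~$\q_0\in(0,1)^M$ and~$0<p<p'<1$, there is a neighborhood~$Q$ of~$\q_0$
such that, for all~$\q,\q'\in Q$,
\[
\P_{\q,p}(C_\infty)>0\quad\Longrightarrow\quad\P_{\q',p'}(C_\infty)>0.
\]
\end{claim}

\begin{proof}[Proof of Theorems~\ref{thm:unoriented} and~\ref{thm:oriented}]
If~$p_c(\q_0)<p<p'<1$, the claim applied to the pair~$(\q_0,\q)$
gives~$p_c(\q)\le p'$ for all~$\q$ near~$\q_0$. If~$0<p<p'<p_c(\q_0)$, the claim
applied to the pair~$(\q,\q_0)$ gives~$p_c(\q)\ge p$ for all~$\q$ near~$\q_0$.
Letting~$p$ and~$p'$ tend to~$p_c(\q_0)$, we get
\[
\limsup_{\q\to\q_0}p_c(\q)\le p_c(\q_0)\le\liminf_{\q\to\q_0}p_c(\q),
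\]
the first inequality being automatic if~$p_c(\q_0)=1$ and the second
if~$p_c(\q_0)=0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:compare}]
Take~$N$ from Lemma~\ref{lem:detour}. For~$n\in\Z$, let the \emph{block}~$B_n$
be the set of edges that touch~$W\times\Z$ and whose smallest endpoint height
is in~$[nN,(n+1)N)$. The blocks are finite, disjoint, vertical translates of one
another, and they cover the special edges. Moreover, $B_n$ contains every edge
touching its \emph{interior}
\[
I_n:=W\times\{nN+1,\dots,(n+1)N-1\}.
\]
Let~$Q$ be given by Lemma~\ref{lem:finite} for~$B_0$. By translation invariance,
the same~$Q$ works for every block.

Fix~$v\in V$ and put~$o=(v,0)$. For an integer~$r>\dist_G(v,W)$, let~$A_r$ be
the event that an open path leads from~$o$ to
\[
T_r:=\{(u,m):\dist_G(u,W)=r\ \text{ or }\ |m|=rN\}.
\]
Each~$A_r$ is determined by finitely many edges, and as~$r\to\infty$ these
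events decrease to the event that the cluster of~$o$ is infinite. No
interior~$I_n$ contains~$o$ or meets~$T_r$.

\medskip
\emph{Step 1: on each block, the indicator of~$A_r$ is admissible.}
Fix~$n$ and the states of all edges outside~$B_n$. Let~$f(S)$ be the indicator
of~$A_r$ when~$S$ is the set of open edges of~$B_n$. This function is
increasing. Suppose for a contradiction that it is not constant and depends on
no ordinary edge. Then~$f(\varnothing)=0$, while~$f(S^*)=f(B_n)=1$ for the
set~$S^*$ of special edges of~$B_n$.

In the configuration given by~$S^*$, take an open path~$\gamma$ from~$o$
to~$T_r$. It uses an edge of~$B_n$, because~$f(\varnothing)=0$. Let~$x$ be the
vertex where its first edge in~$B_n$ starts, and let~$y\neq x$ be the vertex
where its last edge in~$B_n$ ends. Each of~$x,y$ is an end of~$\gamma$ or
touches an edge outside~$B_n$, so neither lies in~$I_n$. Being endpoints of
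edges of~$S^*$, they therefore lie in~$W\times\{nN,(n+1)N\}$. In the oriented
model, $\gamma$ also stays in~$W\times\Z$ between~$x$ and~$y$, since its first
step from~$x$ enters~$I_n$ and all open edges touching~$I_n$ are special.

Lemma~\ref{lem:detour}, shifted by~$nN$, now gives a path~$\pi$ from~$x$ to~$y$
that contains an ordinary edge~$e$ and has its intermediate vertices in~$I_n$.
Every edge of~$\pi$ touches~$I_n$, so we may regard~$\pi$ as a subset of~$B_n$.
We check that
\begin{equation}\label{eq:pivotal}
f(\pi)=1\qquad\text{and}\qquad f(\pi\setminus\{e\})=f(\varnothing)=0.
\end{equation}
For the first equality, follow~$\gamma$ to~$x$, then~$\pi$ to~$y$,
then~$\gamma$ to~$T_r$. For the second, consider the configuration given
by~$\pi\setminus\{e\}$. The intermediate vertices of~$\pi$ lie in~$I_n$, so
they are not in~$\{o\}\cup T_r$ and touch no open edges other than those
of~$\pi$. An open path from~$o$ to~$T_r$ that used one edge of~$\pi$ would thus
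have to use them all, including the closed edge~$e$. So no such path uses an
edge of~$B_n$, which proves~\eqref{eq:pivotal}. Hence~$f$ depends on the
ordinary edge~$e$, a contradiction.

\medskip
\emph{Step 2: changing the parameters.}
Let~$\q,\q'\in Q$. Starting from~$\P_{\q,p}$, replace the parameters~$(\q,p)$
by~$(\q',p')$ in one block after another, going through the finitely many blocks
on which~$A_r$ depends. No replacement decreases the probability of~$A_r$:
conditionally on the edges outside the block, this is~\eqref{eq:block}, which
applies by Step~1. All other edges on which~$A_r$ depends are ordinary, and
raising their parameter to~$p'$ does not decrease the probability either. Thus
\[
\P_{\q,p}(A_r)\le\P_{\q',p'}(A_r).
\]
Letting~$r\to\infty$ gives the same inequality for the event that~$(v,0)$ has an
infinite cluster. If~$\P_{\q,p}(C_\infty)>0$, then by countability and vertical
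translation invariance this event has positive $\P_{\q,p}$-probability for
some~$v$, and so~$\P_{\q',p'}(C_\infty)>0$.
\end{proof}

\begin{remark}
In both models the argument also shows that~$p_c$ is Lipschitz near any~$\q_0$
with~$0<p_c(\q_0)<1$. Take a closed cube~$R\subset(0,1)^{M+1}$ centered
at~$(\q_0,p_c(\q_0))$. As in Lemma~\ref{lem:finite}, we
have~$\partial_p\P_{\q,p}(f=1)>0$ on~$R$ for each of the finitely many
non-constant admissible functions~$f$ on~$B_0$. By compactness there is a
constant~$C$ such that, for all of them,
\[
\sum_{i=1}^M\big|\partial_{q_i}\P_{\q,p}(f=1)\big|
\le C\,\partial_p\P_{\q,p}(f=1)\qquad\text{on }R.
\]
Integrating along a segment gives~\eqref{eq:block}
whenever~$(\q,p),(\q',p')\in R$ and $p'=p+C\|\q-\q'\|_\infty$, so Step~2 applies
to these parameters. For~$\q,\q'$ near~$\q_0$, continuity of~$p_c$ allows us to
let~$p\downarrow p_c(\q)$ without leaving~$R$, and we obtain
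$p_c(\q')\le p_c(\q)+C\|\q-\q'\|_\infty$.
\end{remark}

\end{document}
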